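# A Short Proof of the Sum Formula for the Potts Model on Random Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkin, Niedner and Wheater expressed the spectral density of a sum of $p$ of the $q$ matrices of the Potts model through a functional inverse built from a single auxiliary resolvent. We prove their formula by factorising one mixed resolvent in two ways. The argument rests on Wick's theorem and the product rule. It needs no integral over the unitary group and no saddle point, and it proves the inversion relation which the original derivation quotes. It applies to all $p\le q$ and every polynomial potential. An appendix treats convergent hermitian integrals at arbitrary coupling.

## 1. Overview

Counting planar maps that carry a statistical model is the discrete route to two-dimensional gravity with matter, and maps with one boundary record which boundary conditions such a theory admits. For the $q$-states Potts model, Kazakov [1] encoded the count in $q$ hermitian $N\times N$ matrices with weight

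$$
\exp\Big(-N\operatorname{tr}\Big[\sum_{i=1}^q U(X_i)-\frac12\Big(\sum_{i=1}^qX_i\Big)^2\Big]\Big),\qquad U(z)=\sum_{m=2}^{k+2}\frac{t_m}{m}z^m . \tag{1}
$$

Allowing only $p$ colours on the boundary amounts to asking for the spectrum of $S=X_1+\dots+X_p$. The main result of Atkin, Niedner and Wheater [2, Proposition 3.1] gives this spectrum in terms of the resolvent $W_Y$ of the auxiliary matrix $Y$ that linearises the square in (1). The density of $S$ is $1/2\pi i$ times the discontinuity of the functional inverse of

$$
\frac pq\big(y-W_Y(y)_-\big)+\frac{q-p}{q}\,W_Y(y)_+ .
$$

Here $+$ denotes the physical sheet and $-$ the sheet reached through the cut.

The derivation in [2], recalled in [3], introduces three auxiliary matrices and a parameter $h$. It compares two saddle point equations obtained with the Harish-Chandra–Itzykson–Zuber formula, and removes $h$ by a loop equation and a limit. Part of this can be bypassed with Zinn-Justin's addition law in an external field [4]. Either way, the decisive step is Matytsin's assertion that two logarithmic derivatives of the unitary integral give mutually inverse functions [5, 6]. That assertion was itself obtained by large-$N$ saddle point arguments, and the rigorous treatment of Matytsin's equations goes through large deviations [7]. For $q=3$ the boundary generating functions have also been obtained from loop equations [8].

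Here we start from the observation that

$$
1-\lim_{N\to\infty}\frac1N\Big\langle\operatorname{tr}\frac1{x-S}\,\frac1{y-Y}\Big\rangle
$$

can be evaluated by averaging first at fixed $Y$, or first at fixed $S$. One order gives $x-G(y)$ times an invertible series, and the other gives $y-\tilde G(x)$ times an invertible series. Hence $G$ and $\tilde G$ are inverse to each other.

The ingredients have a history in the Kazakov–Migdal model. The recursion behind Lemma 3.4 is due to Migdal [9] and Boulatov [10, eqs. (38), (43)]. Loop equations for the mixed resolvent appear in [11], and [12] recovers Matytsin's equation from the corresponding correlator, assuming that it can be continued off the cut. The additivity in $p$ is the mechanism of [4]. Our contribution is to apply the recursion on both sides of a suitable splitting of the Potts model, in a ring where the cofactors are visibly invertible. The inversion then requires no analytic assumption.

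Section 2 sets up the expansion in planar maps, and Section 3 contains the whole proof. Section 4 gives a check and Section 5 some closing comments. When $U$ is real and confining, (1) can alternatively be read as a probability measure. That reading is treated in the Appendix, on which the main text does not depend.

## 2. Definition of the model

Let $t_2\neq0$ and consider the weight

$$
\exp\Big(-N\operatorname{tr}\Big[\frac{Y^2}{2s}+\sum_{i=1}^q\Big(\frac{t_2X_i^2}{2s}+\sum_{m\ge3}\frac{t_m}{m}X_i^m-X_iY\Big)\Big]\Big). \tag{2}
$$

At $s=1$, integrating out $Y$ returns (1), and $Y$ is the matrix so named in [2]. The parameter $s$ only counts propagators. The rescaling $X_i\to X_i/\sqrt s$, $Y\to\sqrt s\,Y$ absorbs it into the $t_m$.

As is usual for the model on planar maps [3, 13], averages $\langle\cdot\rangle$ are defined by their Feynman expansion in $s$. We treat $X_iY$ as a bivalent vertex. Write

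$$
\tau(M)=\lim_{N\to\infty}\frac1N\langle\operatorname{tr}M\rangle,\qquad W_M(z)=\sum_{l\ge0}\frac{\tau(M^l)}{z^{l+1}},
$$

with the limit taken at each order in $s$. We use the standard consequences of Wick's theorem [13]: $\tau$ is a sum over connected planar diagrams, and the average of a product of normalised traces factorises as $N\to\infty$. For a word $M$ of length $l$ we have $\tau(M)=O(s^{l/2})$.

The disk partition function with $p$ boundary colours is $W_{(p)}=W_S$. Its spectral density is $\rho_{(p)}=[W_{(p)+}-W_{(p)-}]/2\pi i$, where on a real cut $F(x)_\pm=F(x\mp i0)$.

Now divide the matrices into the two groups

$$
\{X_1,\dots,X_p\}\qquad\text{and}\qquad\{Y,X_{p+1},\dots,X_q\}.
$$

The only factor in (2) that links them is $e^{N\operatorname{tr}SY}$. Throughout, $(A,B)$ stands for **either** $(S,Y)$ **or** $(Y,S)$. Let $\langle\cdot\rangle_A$ be the average over the group from which $A$ is formed, with the linking factor omitted. The average of $A^n$ with the other group held fixed is

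$$
\Phi_n(B)=\frac{\langle A^ne^{N\operatorname{tr}AB}\rangle_A}{Z(B)},\qquad Z(B)=\langle e^{N\operatorname{tr}AB}\rangle_A . \tag{3}
$$

The following lemma describes its planar limit.

**Lemma 2.1.** *At each order in $s$, $\Phi_n(B)$ is a finite linear combination, with coefficients independent of $N$, of terms*

$$
N^{-2g}\,B^{l_0}\prod_{j\ge1}\frac1N\operatorname{tr}B^{l_j},\qquad g\ge0 . \tag{4}
$$

*Define the planar part of such an expression by keeping the terms with $g=0$, replacing $B^{l_0}$ by $y^{l_0}$, and replacing each $\frac1N\operatorname{tr}B^l$ by $\tau(B^l)$. Then the planar part $\phi^A_n(y)\in\mathbb C[y][[s]]$ of $\Phi_n$ satisfies $\phi_0^A=1$, $\phi^A_n=O(s^{n/2})$ and*

$$
\tau(A^nB^m)=\tau\big(\phi^A_n(B)B^m\big). \tag{5}
$$

*Proof.* By Wick's theorem, (3) is a sum over connected ribbon graphs with a root vertex $A^n$, in which $B$ sits at univalent vertices. A graph with $E$ edges has order $s^E$, and $E\ge n/2$. The face carrying the open matrix indices gives a power of $B$, and every other face gives a trace. With these traces normalised, a graph of genus $g$ with $V$ vertices and $F$ faces carries $N^{(V-1)-E+(F-1)}=N^{-2g}$. Finally, $\langle\operatorname{tr}A^nB^m\rangle=\langle\operatorname{tr}\Phi_n(B)B^m\rangle$, and factorisation gives (5). ∎

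The planar part is unambiguous, because one eigenvalue of $B$ and the traces $\operatorname{tr}B,\dots,\operatorname{tr}B^L$ are algebraically independent when $N>L$. It respects sums and products.

## 3. Planar limit

We first state the result and its corollary, which at $s=1$ are Proposition 3.1 and Corollary 3.3 of [2]. Two lemmas and the proof follow.

**Proposition 3.1.** *Let $0\le p\le q$. The function*

$$
G^{(p)}_Y(y)=\frac pq\Big(\frac ys-W_Y(y)_-\Big)+\frac{q-p}{q}\,W_Y(y)_+ \tag{6}
$$

*has a functional inverse $G^Y_{(p)}$, and*

$$
\rho_{(p)}(x)=\frac1{2\pi i}\Big[G^Y_{(p)}(x)_+-G^Y_{(p)}(x)_-\Big]. \tag{7}
$$

**Remark 3.2.** The proof also identifies the sheet. Both functions are series $1/z+O(s)$ in $\mathbb C[z^{\pm1}][[s]]$, they are inverse under composition, and $W_{(p)}$ consists of the negative powers of $x$ in $G^Y_{(p)}(x)$. This fixes every coefficient of $W_{(p)}$, and so determines the generating function wherever it is defined. For small $s$ the series converge near the unit circle, and the multivalued functions in (6) and (7) are their analytic continuations.

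**Corollary 3.3.** *If a polynomial $F$ satisfies $F\big(x,G^Y_{(p)}(x)\big)=0$, then*

$$
F\big(s^{-1}G^Y_{(q-p)}(x)-x,\;G^Y_{(q-p)}(x)\big)=0 .
$$

We work in the ring $\mathcal R=\mathbb C[x^{\pm1},y^{\pm1}][[s]]$. By Lemma 2.1 it contains

$$
\phi^A(x,y)=\sum_{n\ge0}\frac{\phi^A_n(y)}{x^{n+1}}=\frac1x+O(s),\qquad G^A_B(y)=W_B(y)+\phi^A_1(y)=\frac1y+O(s). \tag{8}
$$

**Lemma 3.4.** *In $\mathcal R$,*

$$
\big(x-G^A_B(y)\big)\,\phi^A(x,y)=1-\tau\Big(\frac1{x-A}\,\frac1{y-B}\Big). \tag{9}
$$

*Proof.* For a matrix function $M(B)$, put $(\partial M)_{ac}=\frac1N\sum_b\partial M_{bc}/\partial B_{ba}$. Differentiating the exponential in (3) gives $\partial(Z\Phi_n)=Z\Phi_{n+1}$. By the product rule,

$$
\Phi_{n+1}=\Phi_1\Phi_n+\partial\Phi_n .
$$

Apply $\partial$ to a term (4). Differentiating a normalised trace costs a factor $N^{-2}$, while

$$
\partial B^l=\sum_{i+j=l-1}\Big(\frac1N\operatorname{tr}B^i\Big)B^j .
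$$

Taking planar parts and then using (5), we obtain

$$
\phi^A_{n+1}(y)=\phi^A_1(y)\,\phi^A_n(y)+\tau\Big(\frac{\phi^A_n(y)-\phi^A_n(B)}{y-B}\Big)
=G^A_B(y)\,\phi^A_n(y)-\tau\Big(A^n\frac1{y-B}\Big).
$$

Multiply by $x^{-n-1}$ and sum over $n\ge0$. ∎

At fixed $Y$ the $X_i$ are independent and identically distributed. Therefore

$$
\phi_1^S=pf, \tag{10}
$$

where $f$ is the series $\phi_1^S$ for $p=1$. The second lemma expresses $f$ through $W_Y$.

**Lemma 3.5.** *For small $s$, $W_B(z)$ is holomorphic in $|z|>1/4$ and $\phi_1^A(z)$ is holomorphic in $|z|<3$, both jointly with $s$. For small $s\ne0$, $W_Y$ has a single cut, and*

$$
W_Y(y)_++W_Y(y)_-=\frac ys-qf(y). \tag{11}
$$

*Proof.* There are at most $12^E$ rooted planar maps with $E$ edges [14]. Each has at most $E+1$ vertices and at most $(q+1)^E$ labellings of its edges by matrices. The planar diagrams with $E$ edges thus have total absolute weight at most $(C|s|)^E$. For small $s$ this gives $|\tau(B^l)|\le4^{-l}$. In a diagram for $\phi_1^A$ the factors $\tau(B^{l_j})$ are then bounded by $1$, and $l_0\le E$. So for $|z|<3$ the series $\phi_1^A(z)$ is dominated by $\sum_{E\ge1}(3C|s|)^E$. This proves the first claim.

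Set $v(y)=y/s-qf(y)$. Integration by parts in $Y$, followed by (5), gives

$$
W_Y(y)^2=\tau\Big(\Big(\frac Ys-\sum_{i=1}^qX_i\Big)\frac1{y-Y}\Big)=\tau\Big(\frac{v(Y)}{y-Y}\Big). \tag{12}
$$

Thus $W_Y^2-vW_Y+P=0$, where $P(y)=\tau\big(\frac{v(y)-v(Y)}{y-Y}\big)$ is holomorphic in $|y|<3$. Since $f=O(s)$, the discriminant satisfies

$$
s^2(v^2-4P)=y^2-4s+O(s^2).
$$

By Rouché's theorem it has exactly two zeros in $|y|<2$, both simple, near $\pm2\sqrt s$. Crossing the cut between them exchanges the two roots of the quadratic, and these add up to $v$. ∎

*Proof of Proposition 3.1 and Corollary 3.3.* By (10) and (11), the function (6) equals $W_Y+pf=G^S_Y$.

By cyclicity of the trace, the right-hand side of (9) is unchanged when $(A,x)$ and $(B,y)$ are exchanged. Hence

$$
\boxed{\;\big(x-G^S_Y(y)\big)\,\phi^S(x,y)=\big(y-G^Y_S(x)\big)\,\phi^Y(y,x).\;} \tag{13}
$$

By (8), both $\phi^S$ and $\phi^Y$ are invertible in $\mathcal R$. The substitution $x=G^S_Y(y)=1/y+O(s)$ is a ring homomorphism $\mathcal R\to\mathbb C[y^{\pm1}][[s]]$. It annihilates the left-hand side of (13) and keeps $\phi^Y$ invertible. So $G^Y_S(G^S_Y(y))=y$, and symmetrically $G^S_Y(G^Y_S(x))=x$. By Lemma 3.5 these are also identities of holomorphic functions near the unit circle for small $s$. The inverse of (6) is therefore

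$$
G^Y_{(p)}(x)=W_{(p)}(x)+\phi^Y_1(x). \tag{14}
$$

The last term is holomorphic in a disk containing all singularities of $W_{(p)}$ on the physical sheet. It drops out of the discontinuity, which proves (7).

For the corollary, the hypothesis reads $F(G_Y^{(p)}(y),y)=0$. Continue this identity through the cut of $W_Y$. By (6), $G_Y^{(p)}(y)$ becomes $y/s-G_Y^{(q-p)}(y)$. Now put $y=G^Y_{(q-p)}(x)$. ∎

## 4. A case study

By (14), $\tau(S^n)=\oint x^nG^Y_{(p)}(x)\,dx/2\pi i$ around the unit circle. Substitute $x=G_Y^{(p)}(y)$, which reverses the orientation, and integrate by parts. This gives

$$
\tau(S^n)=\frac1{n+1}\oint\frac{dy}{2\pi i}\,\big(W_Y(y)+pf(y)\big)^{n+1}, \tag{15}
$$

the counterpart for this model of Migdal's master field equation [9].

Take the Gaussian model $U(z)=t_2z^2/2$ with $s=1$ and $t_2>q$, and let the contour enclose the cut. Here $f(y)=y/t_2$ and $\tau(Y^2)=t_2/(t_2-q)$, so (15) yields

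$$
\tau(S^2)=\frac p{t_2}+\frac{p^2}{t_2(t_2-q)} .
$$

This agrees with the sum over $i,j\le p$ of the propagator $\delta_{ij}/t_2+1/(t_2(t_2-q))$ of (1).

## 5. Discussion

The formula of [2] combines three facts. The average of $S$ at fixed $Y$ is linear in $p$, by (10). Its coefficient is fixed by the loop equation for $Y$, by (11). The inversion is cyclicity of the trace, by (13). The last step used only that two groups of matrices interact through $\operatorname{tr}AB$, so it proves Matytsin's relation for any polynomial single-trace model on planar maps that splits in this way.

We have not revisited the explicit evaluation of $W_Y$ for cubic $U$, which is a separate problem [2, Section 3.2]. Nor do we consider complex saddles unrelated to the map expansion. For the two-matrix model the mixed resolvent has recently been computed bijectively [15], and it would be interesting to read (13) in those terms.

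## Appendix. Convergent integrals at arbitrary coupling

Let $s=1$ and $1\le p\le q$. Let $U$ be real, of even degree and with positive leading coefficient, with $t_2>q$ if $U$ is quadratic. Then (2) defines a probability measure. In this reading, the statement of [2] presupposes that the planar limit exists and that $W_Y$ has a second sheet. We make these assumptions precise as follows.

1. The normalised trace of every word in the matrices converges in mean square to a constant, again denoted by $\tau$.
2. The limiting spectra of $S$ and $Y$ have compactly supported densities.
3. $W_Y$ is bounded, and $\rho_Y$ is positive and analytic near every point of its support outside a finite set $\mathcal E$. We call these *bulk points*.

In the third item only the finiteness of $\mathcal E$ is a restriction. Indeed $Y-\sum_iX_i$ is an independent Gaussian matrix, and a free convolution with the semicircle law has a bounded resolvent and a density that is analytic where positive [16]. Near a bulk point, (6) defines a holomorphic function starting from either side of the cut.

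**Proposition A.1.** *For $\rho_{(p)}$-almost every $x$, the multivalued inverse of (6) has branches along $x\mp i\eta$ whose limits as $\eta\downarrow0$ satisfy (7).*

The proof again factorises the mixed resolvent from both sides. Invertibility of the cofactors now comes from positivity.

Give mass $|u^\dagger w|^2/N$ to each pair $(a,b)$ of eigenvalues of $A$ and $B$ with unit eigenvectors $u,w$. This probability measure has moments $\frac1N\operatorname{tr}A^nB^m$, so it converges weakly in probability to a compactly supported measure $\mu$. Put

$$
H(x,y)=1-\int\frac{d\mu(a,b)}{(x-a)(y-b)} .
$$

Let $D=Y-\sum_{i>p}X_i$ if $B=Y$, and $D=U'(X_1)$ if $B=S$. By Cauchy–Schwarz there is a real $\xi\in L^2(\rho_B)$ with $\tau(r(B)D)=\int r\,\xi\,\rho_B$ for all polynomials $r$. The same then holds for all bounded continuous $r$. The next lemma is the loop equation of [11] for this setting.

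**Lemma A.2.** *For non-real $x$ and $y$,*

$$
W_B(y)H(x,y)=\int\frac{x-\xi(b)}{(x-a)(y-b)}\,d\mu . \tag{A.1}
$$

*Proof.* Let $R=(x-A)^{-1}$ and $Q=(y-B)^{-1}$. Integrate by parts in $Y$ if $B=Y$, and in $X_1$ if $B=S$. This gives

$$
\langle\operatorname{tr}RQ\,\operatorname{tr}Q\rangle=N\langle\operatorname{tr}RQ(D-A)\rangle .
$$

Equation (A.1) follows once we show that $D$ may be replaced by $\xi(b)$ in the limit.

Let $\Phi(B)$ be the average of $R$ with the group of $B$ held fixed, and denote such averages by $\mathbb E$. We show that $\Phi$ is close to a deterministic scalar function of $B$. By unitary covariance, $\Phi$ is diagonal in an eigenbasis of $B$, with entries $\varphi_j$. Differentiating the covariance relation along the matrix unit $E_{jk}$ gives

$$
\varphi_j-\varphi_k=N(b_j-b_k)\,\mathbb E[R_{jk}A_{kj}] .
$$

With $\kappa(b)=1/(|b|+\eta)$, Cauchy–Schwarz yields

$$
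\frac1N\sum_k\kappa(b_j-b_k)\,|\varphi_j-\varphi_k|\le c_j:=\frac{\mathbb E[(A^2)_{jj}]^{1/2}}{|\operatorname{Im}x|}.
$$

The sums $\frac1N\sum_k\kappa(b'-b_k)$ and $\frac1N\sum_k\kappa(b'-b_k)\varphi_k$ converge in probability, locally uniformly in $b'$, to

$$
m_\eta(b')=\int\kappa(b'-b)\,d\mu\qquad\text{and}\qquad n_\eta(b')=\int\frac{\kappa(b'-b)}{x-a}\,d\mu .
$$

Put $u_\eta=n_\eta/m_\eta$. For $b_j$ in any compact set we obtain $|\varphi_j-u_\eta(b_j)|\le c_j/m_\eta(b_j)+o(1)$.

Both $|\varphi_j|$ and $|u_\eta|$ are at most $1/|\operatorname{Im}x|$, and $\langle\frac1N\sum_jc_j^2\rangle$ is bounded. Moreover $m_\eta\uparrow\infty$ as $\eta\downarrow0$ at every Lebesgue point where $\rho_B>0$. Splitting the eigenvalues according to whether $m_\eta(b_j)$ exceeds a large constant, we find

$$
\lim_{\eta\downarrow0}\,\limsup_{N\to\infty}\Big\langle\frac1N\sum_j|\varphi_j-u_\eta(b_j)|^2\Big\rangle=0 .
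$$

Now let $r$ be bounded and continuous. In $\frac1N\langle\operatorname{tr}RQ(D-r(B))\rangle$ we may replace $R$ exactly by $\Phi$, and then approximately by $u_\eta(B)$. The upper limit of its modulus is therefore at most $\|\xi-r\|_{L^2(\rho_B)}/|\operatorname{Im}x\operatorname{Im}y|$. Letting $r\to\xi$ finishes the proof. ∎

*Proof of Proposition A.1.*

**Factorisation on the cuts.** Let $\mu_y$ be the probability measure proportional to $|y-b|^{-2}\mu$, and let $J=W_B(y)-W_B(\bar y)\ne0$. The definition of $H$ and (A.1) give

$$
H(x,y)-H(x,\bar y)=-J\int\frac{d\mu_y}{x-a},
$$

$$
W_B(y)H(x,y)-W_B(\bar y)H(x,\bar y)=J\int\frac{x-\xi(b)}{x-a}\,d\mu_y .
$$

Eliminating $H(x,\bar y)$, we get

$$
H(x,y)=\int\frac{x-\xi(b)+W_B(\bar y)}{x-a}\,d\mu_y . \tag{A.2}
$$

For $\rho_B$-almost every $b_0$, the boundary values $W_B(b_0)_\pm$ exist and differ by $2\pi i\rho_B(b_0)\ne0$. By Lebesgue differentiation, we may also assume that $\int|\xi(b)-\xi(b_0)|\,d\mu_y\to0$ as $y=b_0\mp i\eta\to b_0$. Then, locally uniformly in non-real $x$,

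$$
H(x,y)=\big(x-G(b_0)_\pm\big)\int\frac{d\mu_y}{x-a}+o(1),\qquad G_\pm:=\xi-W_{B\mp} . \tag{A.3}
$$

This is the analogue of (9). The integral has modulus at least $|\operatorname{Im}x|/\max_a|x-a|^2$. By Rouché's theorem, $H(\cdot,y)$ therefore has a simple zero tending to $G(b_0)_\pm$. Note that $G_+-G_-=2\pi i\rho_B$.

From now on let $x$ be the variable attached to $S$ and $y$ the one attached to $Y$. The case $B=S$ of (A.3) provides two solutions $y(x)$ of $H=0$ whose boundary values satisfy (7). It remains to show that they are branches of the inverse of (6). For this we take $B=Y$.

**Zeros near a bulk point.** Define $f$ from $X_1$ as $\xi$ was defined from $D$, so that $\xi(b)=b-(q-p)f(b)$. Equation (12) still holds, and its jump gives (11) almost everywhere on the support. Hence $\xi$ is bounded and extends holomorphically near bulk points, and $G_\pm$ are the two boundary values of (6).

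Suppose that zeros of $H$ accumulate at $(x_0,b_0)$, with $x_0$ non-real and $b_0$ a bulk point. By conjugation we may take them to have $\operatorname{Im}y<0$. Since $\xi$ is continuous at $b_0$, (A.3) holds for any approach from below, and so $x_0=G(b_0)_+$. By (A.1),

$$
\big(x-\xi(y)+W_Y(y)\big)H(x,y)=x-\xi(y)+\int\frac{\xi(y)-\xi(b)}{(x-a)(y-b)}\,d\mu .
$$

The right-hand side is holomorphic near $(x_0,b_0)$. The prefactor on the left, continued from below, equals $G_+-G_-\neq0$ there. So $H$ continues holomorphically to a neighbourhood of this point.

For real $y$, (A.3) shows that the only nearby zero of this continuation is a simple one at $x=G(y)_+$. By the implicit function theorem and the identity theorem, the same holds for complex $y$. The zeros in question thus lie on the graph of (6).

**Every zero is connected to a bulk point.** Let $\mathcal C$ be an irreducible component of $\{H=0\}$ in $(\mathbb C\setminus\mathbb R)\times(\mathbb C\setminus\operatorname{supp}\rho_Y)$. The coordinate $x$ is not constant on $\mathcal C$, because $H\to1$ as $y\to\infty$.

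Pick a point of $\mathcal C$ and let $2\delta$ be its value of $|\operatorname{Im}x|$. The part $\mathcal C_\delta$ where $|\operatorname{Im}x|\ge\delta$ is bounded: in $y$ by the definition of $H$, and in $x$ by (A.2), since $\xi$ and $W_Y$ are bounded. Consider the harmonic function

$$
|\operatorname{Im}x|+\varepsilon\sum_{e\in\mathcal E}\log|y-e|
$$

on $\mathcal C$. It is constant for at most one $\varepsilon$, and we take any other sufficiently small $\varepsilon>0$. A maximising sequence in $\mathcal C_\delta$ then accumulates at a point $(x_0,b_0)$ with $|\operatorname{Im}x_0|>\delta$ and $b_0\notin\mathcal E$.

By the maximum principle this point is not on $\mathcal C$. Hence $b_0$ lies in the support of $\rho_Y$ and is a bulk point. By the previous step, $\mathcal C$ contains an open piece of the graph of (6). The solutions $y(x)$ found above are therefore analytic continuations of a local inverse of (6). ∎

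## References

[1] V. A. Kazakov, *Nucl. Phys. B Proc. Suppl.* **4** (1988) 93.

[2] M. R. Atkin, B. Niedner and J. F. Wheater, *Sums of random matrices and the Potts model on random planar maps*, arXiv:1511.03657.

[3] A. Kulanthaivelu and J. F. Wheater, *Boundary conditions and the q-state Potts model on random planar maps*, arXiv:1911.00266.

[4] P. Zinn-Justin, *Phys. Rev. E* **59** (1999) 4884, math-ph/9810010.

[5] A. Matytsin, *Nucl. Phys. B* **411** (1994) 805, hep-th/9306077.

[6] P. Zinn-Justin, *Commun. Math. Phys.* **194** (1998) 631, cond-mat/9705044.

[7] A. Guionnet, *First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models*, math/0211131.

[8] A. Kulanthaivelu, *Free variable loop equations for the 3-state Potts model coupled to 2D gravity*, arXiv:1911.00032.

[9] A. A. Migdal, *Exact solution of induced lattice gauge theory at large N*, Princeton preprint PUPT-1323 (1992); see also *Mixed model of induced QCD*, hep-lat/9208023.

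[10] D. V. Boulatov, *Infinite-tension strings at d > 1*, hep-th/9211064.

[11] M. I. Dobroliubov, Yu. Makeenko and G. W. Semenoff, *Correlators of the Kazakov–Migdal model*, hep-th/9306037.

[12] M. I. Dobroliubov, A. Morozov, G. W. Semenoff and N. Weiss, *Evaluation of observables in the Gaussian N = ∞ Kazakov–Migdal model*, hep-th/9312145.

[13] B. Eynard, *Formal matrix integrals and combinatorics of maps*, math-ph/0611087.

[14] W. T. Tutte, *Canad. J. Math.* **15** (1963) 249.

[15] J. Bouttier, B. Eynard and T. Lejeune, *Enumeration of plane hypermaps with a mixed boundary I*, arXiv:2608.19947.

[16] P. Biane, *Indiana Univ. Math. J.* **46** (1997) 705.
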